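\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\thick}{thick}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Vscr}{\mathcal V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}

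\title[NCCRs for almost all toric fourfold singularities]{Non-commutative crepant resolutions for almost all four-dimensional Gorenstein toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Three-dimensional Gorenstein affine toric varieties have non-commutative crepant resolutions (NCCRs), and Van den Bergh conjectured that the same holds in every dimension. We prove the conjecture in dimension four whenever the defining lattice polytope has no four coplanar vertices and its lattice width is large in terms of its shape. For each number of vertices, this covers a set of polytopes of density one.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. By a \emph{non-commutative crepant resolution} (NCCR) \cite{VdB} of a normal Gorenstein domain $R$ one means an algebra $\End_R(Q)$, with $Q\ne0$ finitely generated and reflexive, which has finite global dimension and is maximal Cohen--Macaulay over $R$. We are concerned with the toric ring $R_P$ of the cone over a lattice polytope $P$, so that $\dim R_P=\dim P+1$. An NCCR of $R_P$ is \emph{toric} if $Q$ is a sum of modules of rank one.

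\begin{theorem}[{\cite[Theorem 8.6]{Broom}}]\label{Broom}
If $P$ is a lattice polygon then $R_P$ has a toric NCCR.
\end{theorem}

Broomhead's proof uses dimer models. \v Spenko and Van den Bergh \cite{SVdB2} reproved the theorem by means of a tilting bundle on a small stacky resolution. In dimension four toric NCCRs need not exist \cite{SVdB}, but Van den Bergh conjectured that every $R_P$ has some NCCR \cite[Conjecture 3.7]{ICM}.

The conjecture is known for class groups of rank at most one \cite{VdB,Tom,MS2}, for quasi-symmetric weights \cite{SVdB}, and when there is a small projective stacky resolution with fibres of dimension at most one \cite{SVdB1}. Among simplicial $3$-polytopes the last condition holds only for the stacked ones. See \cite{HN} for further special families and references.

In this note we carry the existence statement of Theorem \ref{Broom} to dimension four, for almost all $P$. Write $\wid(P)$ for the lattice width of $P$. If $P$ is a $3$-polytope with no four coplanar vertices, put
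\[
\kappa(P)=\Vol(P)/\min_\sigma\Vol(\sigma),
\]
where $\sigma$ runs over the tetrahedra spanned by four vertices of $P$. This is an affine invariant, so it does not depend on the lattice.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $P$ be a $3$-dimensional lattice polytope with no four coplanar vertices and with $\wid(P)\ge(2\kappa(P))^{c_0}$. Then $R_P$ has an NCCR. It is the endomorphism algebra of a tilting complex on a small stacky crepant resolution of $\Spec R_P$.
\end{theorem}

\begin{corollary}\label{density}
Fix $n\ge4$. Among the $3$-dimensional lattice polytopes $P\subset[-B,B]^3$ with $n$ vertices, the proportion for which $R_P$ has an NCCR tends to $1$ as $B\to\infty$.
\end{corollary}

Here the class group has rank $n-4$, and every combinatorial type of simplicial $3$-polytope occurs. We do not prove the full conjecture in dimension four: the argument says nothing about polytopes of small width or with four coplanar vertices. We also do not claim that the NCCRs obtained are toric.

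As in \cite{SVdB2} we use a chain of nested polytopes, but we traverse it in the opposite direction. We start from a tetrahedron and add the vertices of $P$ one at a time. Each new vertex contributes a divisor $D$. By silting reduction \cite{IY} it suffices to treat the category generated by the sheaves on $D$ together with a fixed sum of line bundles $\Vscr$. The difficulty is that the generators of this category have cycles of first extensions. Large width lets us choose $\Vscr$ sparse enough to have no higher self-extensions, and still large enough to kill these cycles.

Two further ingredients are borrowed. The summands of $\Vscr$ are obtained by rounding linear functions, like the line bundles of Thomsen and Bondal \cite{Th,Bo}. The bundles on $D$ are built by Van den Bergh's method of universal extensions \cite{flops}, which was adapted to toric stacks in \cite{SVdB1}.

\section{Preliminaries and notation}
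Let $N=\ZZ^4$, let $M$ be its dual, and put $T=\Spec k[M]$. Let $P\subset\RR^3\times\{1\}\subset N_\RR$ be a $3$-dimensional lattice polytope with vertex set $V$. We view the elements of $M_\RR$ as affine functions on $P$, and also as vectors in $\RR^V$. For $c\in\RR^V$ put $|c|=\max_u|c(u)|$ and $\osc(c)=\max_uc(u)-\min_uc(u)$. Then $\wid(P)$ is the minimum of $\osc(m)$ over the non-constant $m\in M$.

\begin{convention}\label{conv}
No four vertices of $P$ are coplanar, and $\kappa=\lceil\kappa(P)\rceil$. A \emph{constant} is a positive integer determined by $\kappa$ and bounded by a fixed power of $2\kappa$. We put
\[
C=325\kappa^3,\qquad r=320\kappa^3C,\qquad \ell=2(\kappa+3)^3(2r+4)^3 .
\]
We assume that $\wid(P)$ exceeds a sufficiently large constant. This is used only in Proposition \ref{sparse} and Lemma \ref{phase}.
\end{convention}

A triangulation of $P$ with vertex set $V$ has at least $|V|-3$ tetrahedra, so $|V|\le\kappa+3$. By Cramer's rule, for any set $\sigma$ of four vertices,
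\begin{equation}\label{cramer}
|\theta|\le4\kappa\max_{u\in\sigma}|\theta(u)|\qquad(\theta\in M_\RR).
\end{equation}
Likewise any five vertices satisfy a linear relation, unique up to a scalar. Its coefficients are non-zero, and their absolute values have ratios at most $\kappa$.

\begin{lemma}\label{sign}
Let $\sum_{u\in I}\lambda_uu=\sum_{u\in J}\lambda_uu$ be the relation among five vertices $I\sqcup J$, with all $\lambda_u>0$. Let $c$ be a function on a set $U$ with $I\sqcup J\subset U\subset V$. Assume that $c\le0$ on $I$, that $c\ge0$ on $J$, and that $|c-\theta|\le a$ on $U$ for some $\theta\in M_\RR$. Then $|c|\le25\kappa^2a$ on $U$.
\end{lemma}
\begin{proof}
Applying the relation to $c-\theta$ gives $\sum\lambda_u|c(u)|\le a\sum\lambda_u$. So $|c|\le5\kappa a$ and $|\theta|\le6\kappa a$ on $I\sqcup J$. Now use \eqref{cramer}.
\end{proof}

\subsection{The resolution}
By Euler's formula every $3$-polytope has a vertex of degree at most five. So we may number the vertices $v_1,\dots,v_n$ in such a way that for $t\ge5$ the vertex $v_t$ has degree at most five in $P_t=\operatorname{conv}(v_1,\dots,v_t)$. Let $\Sigma_4$ be the trivial triangulation of $P_4$. We obtain $\Sigma_t$ from $\Sigma_{t-1}$ by joining $v_t$ to the facets of $P_{t-1}$ visible from it.

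Let $X_t$ be the smooth toric Deligne--Mumford stack of the fan over $\Sigma_t$ \cite{BCS}. It is proper and crepant over $\Spec R_{P_t}$, without exceptional divisors. Write $D_u$ for the toric divisor of a vertex $u$. Then $X_{t-1}=X_t\setminus D_{v_t}$.

An integer valued function $b$ on the vertices defines a $T$-equivariant line bundle $\Oscr(b)=\Oscr(\sum b(u)D_u)$. Adding $m\in M$ to $b$ changes only the equivariant structure. We write $\Ext_T$ for the $T$-invariant part of $\Ext$, so that
\[
\Ext^p(\Oscr(b),\Oscr(b'))=\bigoplus_{m\in M}\Ext_T^p(\Oscr(b),\Oscr(b'+m)).
\]
Let $\tau$ be a simplex of $\Sigma_t$, possibly empty, and let $Z=\bigcap_{u\in\tau}D_u$. The usual \v Cech computation (cf.\ \cite[Theorem 9.1.3]{CLS}) gives
\begin{equation}\label{cohom}
\Ext^p_{Z,T}(\Oscr(b),\Oscr(b+c))=
\begin{cases}\tilde H^{p-1}(\operatorname{lk}(\tau)_{c<0},k)&\text{if }c|_\tau=0,\\0&\text{otherwise.}\end{cases}
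\end{equation}
Here $\operatorname{lk}(\tau)_{c<0}$ is the full subcomplex of the link of $\tau$ on the vertices where $c$ is negative. We write $\Dscr(Z)=D^b(\operatorname{coh}Z)$. Since $Z$ is the quotient of an open subset of an affine space by a diagonalizable group, line bundles generate $\Dscr(Z)$ as a thick subcategory.

\subsection{Silting objects and NCCRs}
An object $G$ of a triangulated category is \emph{presilting} if $\Hom(G,G[p])=0$ for $p>0$. It is \emph{silting} if in addition $\thick(G)$ is the whole category. We use the following case of a theorem of Iyama and Yang.

\begin{proposition}[{\cite[Theorem 3.7]{IY}}]\label{IY}
Let $\mathcal A\subset\Dscr(X_t)$ be a thick subcategory and let $G\in\mathcal A$ be presilting. Then $\mathcal A$ has a silting object with $G$ as a direct summand if and only if $\mathcal A/\thick(G)$ has a silting object.
\end{proposition}

The hypotheses of loc.\ cit.\ are satisfied when $\operatorname{add}G$ is functorially finite and, for each $E$, we have $\Hom(G,E[p])=0=\Hom(E,G[p])$ for $p\gg0$. Both hold because $\bigoplus_p\Hom(E,E'[p])$ is a finitely generated $R_{P_t}$-module for all $E,E'\in\Dscr(X_t)$.

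The next result is known; see \cite[Proposition 3.3]{SVdB2} and \cite{MS}. We recall the argument.

\begin{proposition}\label{nccr}
A silting object $\Tscr$ of $\Dscr(X_n)$ is a tilting complex, and $\End(\Tscr)$ is an NCCR of $R=R_P$.
\end{proposition}
\begin{proof}
Put $\Lambda=\RHom(\Tscr,\Tscr)$. Relative Serre duality \cite[Lemma A.3]{SVdB2} gives $\Lambda\cong\RHom_R(\Lambda,R)$. The left side lies in degrees $\le0$, hence the right side lies in degrees $\ge0$. So $\Lambda$ is concentrated in degree zero and is maximal Cohen--Macaulay. As $\Tscr$ is tilting and $X_n$ is smooth, $\Lambda$ has finite global dimension.

The map $X_n\to\Spec R$ is an isomorphism over the primes of height at most one. There $\Tscr$ localizes to a tilting complex over a field or a discrete valuation ring, that is, to a shifted free module. The shift is determined at the generic point and we may take it to be zero. With $Q=H^0(X_n,\Tscr)^{**}$, the map $\Lambda\to\End_R(Q)$ between reflexive modules is an isomorphism in codimension one, hence an isomorphism.
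\end{proof}

\section{Strategy}
We construct a silting object on $X_n$ as follows.
\begin{enumerate}
\item We choose a sum of line bundles $\Vscr$ which is presilting on every $X_t$ (\S\ref{sec:sparse}). We will complete it to a silting object by induction on $t$.
\item On the divisor $\iota:D=D_{v_t}\to X_t$ we construct a tilting bundle $F=\bigoplus_bF_b$ (\S\ref{sec:divisor}). The sheaf $\Vscr\oplus\iota_*F$ has no self-extensions in degrees $\ge2$, and extensions between distant summands factor through $\Vscr[1]$.
\item We order the $\iota_*F_b$ so that each is presilting modulo $\Vscr$ and its predecessors (\S\ref{sec:add}).
\item The quotient of $\Dscr(X_t)$ by all these objects is $\Dscr(X_{t-1})/\thick(\Vscr)$. So Proposition \ref{IY} completes the induction.
\end{enumerate}

\section{A sparse family of line bundles}\label{sec:sparse}
We use Haxell's theorem \cite{Hax}: if the vertices of a finite graph of maximal degree at most $\Delta$ are partitioned into blocks of size at least $2\Delta$, then one can choose one vertex from each block so that no two chosen vertices are adjacent.

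\begin{proposition}\label{sparse}
There is a set $\sL\subset\ZZ^V$, stable under translation by $M$ and finite modulo $M$, with the following properties.
\begin{enumerate}
\item[(L1)] For each $f\in\sL$ there is $\theta\in M_\RR$ with $|f-\theta|<1$.
\item[(L2)] If $f,f'\in\sL$ then either $f-f'$ is a constant function or $\osc(f-f')\ge r$.
\item[(L3)] If $\theta\in M_\RR$ takes integer values on a set $\tau$ of three vertices, then there is $f\in\sL$ with $f|_\tau=\theta|_\tau$ and $|f-\theta|\le2\ell+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $\wid(P)\ge\ell$. For a triple $\tau$ let $y_\tau\in M$ be primitive and zero on $\tau$. The elements of $M_\RR$ which are integral on $\tau$ form a union of lines parallel to $y_\tau$. Modulo $M$ these become finitely many circles, each of length $\osc(y_\tau)\ge\ell$ when measured by $\osc$. On each circle mark $\osc(y_\tau)$ points at unit distance. Divide them into blocks of consecutive points, of sizes between $\ell$ and $2\ell$.

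Form a graph on the disjoint union of the marked points for all $\tau$. Join two distinct points if they have lifts $\theta,\theta'\in M_\RR$ with $\osc(\theta-\theta')<r+2$. Fix $\theta$ and $\tau$. Up to adding an integer constant, there are at most $(2r+4)^2$ possibilities for $\theta'|_\tau$. Each determines a line, which contains at most $2r+4$ such lifts $\theta'$. So the graph has maximal degree at most $\ell/2$.

Choose one point in each block by Haxell's theorem, and let $\Theta\subset M_\RR$ be the set of all their lifts. Put $\sL=\{\lfloor\theta\rfloor\mid\theta\in\Theta\}$, rounding at each vertex. Then (L1) is clear. Lifts of different chosen points have a difference of oscillation at least $r+2$. Lifts of the same point differ by an element of $M$, which is constant or has oscillation at least $\ell$. This gives (L2). Finally, the line through a point $\theta$ as in (L3) contains some $\theta'\in\Theta$ with $\osc(\theta'-\theta)\le2\ell$. Since $\theta'-\theta$ vanishes on $\tau$, we may take $f=\lfloor\theta'\rfloor$.
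\end{proof}

Put $\Vscr=\bigoplus_{f\in\sL/M}\Oscr(f)$. We use the same letter for its restriction to each $X_t$.

\begin{lemma}\label{V}
$\Vscr$ is presilting on every $X_t$.
\end{lemma}
\begin{proof}
Let $c=f'-f$ with $f,f'\in\sL$. By \eqref{cohom} it suffices to show that $(\Sigma_t)_{c<0}$ is empty or contractible. This is clear if $c$ is constant. Otherwise $|c|\ge r/2>50\kappa^2$. If the convex hulls of $\{c<0\}$ and $\{c\ge0\}$ met, a minimal Radon partition would give a relation as in Lemma \ref{sign}, with $a=2$. This contradicts the size of $c$. So $\{c<0\}$ is the set of vertices in an open half-space. Then $(\Sigma_t)_{c<0}$ is a deformation retract of the intersection of $P_t$ with this half-space, which is convex.
\end{proof}

\section{A tilting bundle on the new divisor}\label{sec:divisor}
Fix $t\ge5$. Put $X=X_t$, $v=v_t$ and $D=D_v$. We write $(s)$ for the twist by $\Oscr(sD)$.

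\subsection{The link of $v$}
Projection from $v$ identifies the link of $v$ in $\Sigma_t$ with a triangulation of the vertex figure of $P_t$ at $v$, a polygon with at most five vertices. This triangulation has no extra vertices. Indeed, one in the interior would come from an interior point of $P_t$, and one on an edge would give four coplanar vertices.

In such a triangulation all triangles share a vertex $w$. So the link is the cone with apex $w$ over a path, which we label
\[
(u_1,u_2),\qquad(u_0,u_1,u_2)\qquad\text{or}\qquad(u_0,u_1,u_2,u_3).
\]
The indices $0$ and $3$, when present, are called \emph{outer}. For $i<j<l$ we have
\begin{equation}\label{relation}
\alpha v+\beta u_i+\gamma u_l=\alpha'w+\beta'u_j
\end{equation}
with positive coefficients. The signs of $\beta,\gamma,\alpha',\beta'$ express that the diagonals $u_iu_l$ and $wu_j$ of the vertex figure cross. To see that $\alpha>0$, apply a linear function which vanishes on the facet $wu_ju_{j+1}$ of $P_{t-1}$ and is positive on the rest of $P_{t-1}$. It is negative at $v$.

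Let $U$ consist of $v$, $w$ and the $u_j$. From now on line bundles on $D$ are indexed by $b\in\ZZ^U$, and $|b|$ is the maximum over $U$. Elements of $\sL$ are restricted to $U$ without change of notation. The unit vectors are $e_v,e_w$ and $e_j=e_{u_j}$.

Put $S=D\cap D_w$. Since the link is a cone, forgetting the Cox coordinate of $w$ defines an affine map $\pi:D\to S$ with
\begin{equation}\label{push}
\pi^*\Oscr_S(b)=\Oscr_D(b),\qquad\pi_*\Oscr_D=\bigoplus_{q\ge0}\Oscr_S(-qe_w).
\end{equation}
The components of any full subcomplex of the path, or of the cone over it, are contractible. So by \eqref{cohom} line bundles on $S$ and on $D$ have no $\Ext^p$ for $p\ge2$.

For $b\in\RR^U$ let $\theta_b\in M_\RR$ agree with $b$ on $v,w,u_1,u_2$. By \eqref{cramer},
\begin{equation}\label{osc}
\osc(\theta_b)\le8\kappa|b|.
\end{equation}
For $j$ outer put $d_j(b)=b(u_j)-\theta_b(u_j)$. This is linear in $b$ and vanishes on $M_\RR$. By \eqref{relation},
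\begin{equation}\label{degrees}
d_0(e_0)=1,\quad d_0(e_3)=0,\quad d_0(e_v),\,d_0(-e_w),\,d_0(-e_1),\,d_0(e_2)\in[1/\kappa,\kappa].
\end{equation}
The same holds after interchanging $0\leftrightarrow3$ and $1\leftrightarrow2$.

\subsection{Definition of the bundle}
We first interpolate the numbers $d_j(f)$, $f\in\sL$, by a slowly varying function. By (L1) and \eqref{cramer} we have $|f-\theta_f|\le5\kappa$ on $V$. So $|d_j(f)|\le5\kappa$, and by (L2) we have $\osc(\theta_f-\theta_{f'})\ge r/2$ unless $f-f'$ is constant. We may therefore define
\[
\delta_j(b)=\begin{cases}d_j(f)\bigl(1-\frac4r\osc(\theta_b-\theta_f)\bigr)&\text{if }\osc(\theta_b-\theta_f)<r/4\text{ with }f\in\sL,\\0&\text{if there is no such }f.\end{cases}
\]
This function is $M$-invariant, depends only on $\theta_b$, and has absolute value at most $5\kappa$. As a function of $\theta_b$ it is Lipschitz for $\osc$ with factor $20\kappa/r$. Hence by \eqref{osc}
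\begin{equation}\label{slow}
|\delta_j(b+c)-\delta_j(b)|\le1/(2\kappa)\qquad\text{if }|c|\le C.
\end{equation}
Imposing the conditions for all outer $j$, we set
\begin{align*}
\sB_\infty&=\{b\in\ZZ^U\mid d_j(b)\ge\delta_j(b)\},\\
\sB&=\{b\in\sB_\infty\mid d_j(b)\le8\kappa\},\\
\sB_0&=\{b\in\sB_\infty\mid d_j(b)<\delta_j(b)+1\}.
\end{align*}
These sets are $M$-stable, $\sB/M$ is finite, and $\sL\subset\sB_0\subset\sB$. By \eqref{degrees} and \eqref{slow},
\begin{equation}\label{stable}
\sB_\infty+e_v\subset\sB_\infty,\qquad\sB_\infty-e_w\subset\sB_\infty .
\end{equation}

\begin{lemma}\label{short}
Let $b,b'\in\sB$ with $|b'-b|>C$. Then $\Ext^1_{S,T}(\Oscr(b),\Oscr(b'))=0$, and $\Ext^1_{D,T}(\Oscr(b),\Oscr(b')(s))=0$ for all $s\ge0$.
\end{lemma}
\begin{proof}
Put $c=b'-b$, so that $|c-\theta_c|\le13\kappa$ on $U$. If one of the groups is non-zero then by \eqref{cohom} we have $c(v)\le0\le c(w)$, and there are $i<j<l$ with
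\begin{equation}\label{pattern}
c(u_i)<0,\qquad c(u_j)\ge0,\qquad c(u_l)<0.
\end{equation}
Lemma \ref{sign} applied to \eqref{relation} gives $|c|\le C$.
\end{proof}

\begin{lemma}\label{B0}
For $b,b'\in\sB_0$ we have $\Ext^1_{S,T}(\Oscr(b),\Oscr(b'))=0$.
\end{lemma}
\begin{proof}
Suppose not, and put $c=b'-b$. Then $c(v)=c(w)=0$, $|c|\le C$, and some triple satisfies \eqref{pattern}. For any such triple \eqref{relation} gives
\begin{equation}\label{three}
\beta\theta_c(u_i)+\gamma\theta_c(u_l)=\beta'c(u_j)\ge0.
\end{equation}
If $i$ is not outer then $\theta_c(u_i)\le-1$. If $i$ is outer then $d_i(c)>-1-1/(2\kappa)$ by \eqref{slow}, so $\theta_c(u_i)<1/(2\kappa)$. The same holds for $l$. Hence \eqref{three} forces $(i,l)=(0,3)$.

Since this applies to every triple satisfying \eqref{pattern}, both $c(u_1)$ and $c(u_2)$ are non-negative. By \eqref{three} both are less than $1$, so both are zero. Thus $\theta_b=\theta_{b'}$ and $\delta_0(b)=\delta_0(b')$. But then $c(u_0)=d_0(c)>-1$, a contradiction.
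\end{proof}

\begin{lemma}\label{generate}
The line bundles $\Oscr(b)$, $b\in\sB$, generate $\Dscr(S)$.
\end{lemma}
\begin{proof}
The set $\sB$ contains every $b$ for which all $d_j(b)$ lie in $I=[5\kappa,8\kappa]$. If there are no outer indices we are done. Otherwise the Cox coordinates $x_0,x_2$ of $u_0,u_2$ have no common zero on $S$. For either choice of sign, their Koszul complex expresses $\Oscr(b)$ in terms of the line bundles indexed by $b\pm e_0$, $b\pm e_2$, $b\pm(e_0+e_2)$. By \eqref{degrees}, finitely many such steps reduce us to line bundles with $d_0(b)\in I$.

If $u_3$ is present we next use the Koszul complex of $x_3$ and $x_1x_0^q$, $q\ge0$. Put $c=e_1+qe_0$. Then $d_3(c)\in[1/\kappa,\kappa]$. We can choose $q$ so that $d_0(c)\in[0,1)$, and also so that $d_0(c)\in(-1,0]$. So we can move $d_3$ into $I$ in finitely many steps, while keeping $d_0$ in $I$.
\end{proof}

For $b\in\sB$ form the equivariant universal extension on $S$
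\[
0\to\bigoplus_{a\in\sB_0}\Ext^1_{S,T}(\Oscr(b),\Oscr(a))^*\otimes\Oscr(a)\to E_b\to\Oscr(b)\to0 .
\]
The sum is finite by Lemma \ref{short}. Put $F_b=\pi^*E_b$ and $F=\bigoplus_{b\in\sB/M}F_b$. By \eqref{cohom} and Lemma \ref{short}, $F_b$ is filtered by line bundles $\Oscr(a)$ with
\begin{equation}\label{factors}
a\in\sB,\qquad|a-b|\le C,\qquad a(v)=b(v),\qquad a(w)=b(w).
\end{equation}
By Lemma \ref{B0} we have $F_f=\Oscr_D(f)$ for $f\in\sL$, so $\Vscr|_D\in\operatorname{add}F$.

\begin{proposition}\label{tiltD}
$F$ is a tilting bundle on $D$, and $\Ext^p_D(F,F(s))=0$ for $p>0$ and $s\ge0$.
\end{proposition}
\begin{proof}
By Lemma \ref{generate} and \eqref{push}, $\thick(F)$ contains all line bundles, so $F$ generates. For the vanishing, by \eqref{push} and \eqref{stable} it suffices to show that $\Ext^1_S(E_b,\Oscr(a))=0$ for $a\in\sB_\infty$.

For $a\in\sB_0$ this follows from the construction and Lemma \ref{B0}. In general, subtracting non-negative multiples of the outer $e_j$ from $a$ gives some $a_0\in\sB_0$, because it does not change $\theta_a$. The cokernel of $\Oscr(a_0)\to\Oscr(a)$ is supported on the curves $S\cap D_{u_j}$, $j$ outer. These are disjoint finite quotients of the affine line, so sheaves supported on them have no higher cohomology. Hence $\Ext^1_S(E_b,\Oscr(a))$ is a quotient of $\Ext^1_S(E_b,\Oscr(a_0))=0$.
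\end{proof}

\subsection{Long maps factor through $\Vscr$}
\begin{lemma}\label{factor}
There is a constant $H$ with the following property. Let $b,b'\in\sB$ with $|b'-b|>H$, and let $s\ge1$. Then every equivariant map $F_b\to F_{b'}(s)$ is a sum of compositions of equivariant maps
\[
F_b\to\Oscr_D(f)(q)\to F_{b'}(s),\qquad f\in\sL,\quad1\le q\le s.
\]
\end{lemma}
\begin{proof}
We may assume $b(v)=b'(v)+s$, since otherwise there are no non-zero maps. Call $f\in\sL$ \emph{admissible} if $|f-b|>2C$, $|f-b'|>2C$ and $q_f=b(v)-f(v)$ lies in $[1,s]$. Consider the composition map
\begin{equation}\label{comp}
\bigoplus_{f\text{ admissible}}\Hom_T(\Oscr(f)(q_f),A'(s))\otimes\Hom_T(A,\Oscr(f)(q_f))\to\Hom_T(A,A'(s)),
\end{equation}
where $A$ and $A'$ run over the subquotients of the filtrations \eqref{factors} of $F_b$ and $F_{b'}$. By Lemma \ref{short} the source is exact in $A$ and in $A'$. The target is left exact. So it suffices to prove that \eqref{comp} is surjective for factors $A=\Oscr(a)$ and $A'=\Oscr(a')$.

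In that case the target is zero unless $a\le a'$ on $U\setminus\{v\}$, and then it is spanned by a monomial. Put $I_u=[a(u),a'(u)]$ for $u\ne v$, and $I_v=[a'(v),a(v)-1]$. We need an admissible $f$ with $f(u)\in I_u$ for all $u\in U$.

Put $c=a'-a$ and $z=(a+a')/2$. Let $\tau\subset U$ consist of three vertices at which $|c(u)|$ is smallest. Applying \eqref{cramer} to $\theta_c$ and $\tau\cup\{u\}$ gives
\begin{equation}\label{wide}
H-2C<|c|\le4\kappa|c(u)|+65\kappa^2\qquad(u\in U\setminus\tau).
\end{equation}
Choose $\theta\in M_\RR$ such that, for $u\in\tau$, the value $\theta(u)$ is an integer in $I_u$ at distance at most $1$ from $z(u)$, and such that $\theta=z$ at a fourth vertex of $U$. Since $|z-\theta_z|\le8\kappa$ on $U$, \eqref{cramer} gives $|\theta-z|\le44\kappa^2$ on $U$. By (L3) there is $f\in\sL$ with $f|_\tau=\theta|_\tau$ and $|f-z|\le44\kappa^2+2\ell+1$ on $U$. This bound does not involve $H$. So if $H$ is a large enough constant, \eqref{wide} shows that $f(u)\in I_u$ also for $u\notin\tau$, and that $f$ is admissible.
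\end{proof}

\section{A tilting complex on the stacky resolution}\label{sec:add}
We keep the notation of \S\ref{sec:divisor} and let $\iota:D\to X$ be the inclusion. We have $\iota^!\Vscr=\Vscr|_D(1)[-1]$, and $\iota^!\iota_*F$ has cohomology $F$ in degree $0$ and $F(1)$ in degree $1$. So Lemma \ref{V} and Proposition \ref{tiltD} show that $\Vscr\oplus\iota_*F$ has no self-extensions in degrees $\ge2$, and that
\begin{gather}
\Ext^1_X(\Vscr,\Vscr\oplus\iota_*F)=0,\label{proj}\\
\Ext^1_X(\iota_*F,\iota_*F)=\Hom_D(F,F(1)),\quad\Ext^1_X(\iota_*F,\Vscr)=\Hom_D(F,\Vscr|_D(1)).\label{ext}
\end{gather}
The identifications \eqref{ext} come from the natural isomorphism $\mathcal H^1\iota^!(-)=(-)|_D(1)$ on sheaves. So they are compatible with composition with morphisms of sheaves on either side.

Call an equivariant map $F_b\to F_{b'}(1)$ \emph{negligible} if it is a sum of maps factoring through $\Vscr|_D(1)$. Its class in $\Ext^1_X$ is then a sum of compositions $\iota_*F_b\to\Vscr[1]\to\iota_*F_{b'}[1]$. Put
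\[
h=H+1,\qquad H'=hH+2(h+1)C.
\]

\begin{lemma}\label{phase}
There is an additive map $\rho:\ZZ^U\to\RR$ with $\rho(M)\subset\ZZ$ such that:
\begin{enumerate}
\item if $|c|\le H'$ then $|\rho(c)|\le1/8$;
\item if there is a non-negligible map $F_b\to F_{b'}(1)$, then $|b'-b|\le H$ and $0<\rho(b')-\rho(b)\le1/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=24H'$. By Khinchine's flatness theorem (see \cite{KL}), convex bodies in $\RR^3$ without lattice points have bounded lattice width. So by Convention \ref{conv} the body
\[
\frac{w-v}K+\frac{P-P}{16\kappa HK}\subset\RR^3\times\{0\}
\]
contains some $\mu\in N$. Put $\rho(c)=\theta_c(\mu)$. By \eqref{osc},
\[
|K\rho(c)-(c(w)-c(v))|\le\frac{\osc(\theta_c)}{16\kappa H}\le\frac{|c|}{2H}.
\]
Thus $|\rho(c)|\le3|c|/K$, which gives (1). In (2) put $c=b'-b$. Then $|c|\le H$ by Lemma \ref{factor}. As the map is non-zero, \eqref{factors} gives $c(v)=-1$ and $c(w)\ge0$. So $K\rho(c)\ge1/2$.
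\end{proof}

Choose representatives $b_1,b_2,\dots$ of $\sB/M$, ordered so that the fractional parts of the $\rho(b_i)$ are non-decreasing.

\begin{proposition}\label{order}
Let $E=\iota_*F_{b_i}$ and $G=\Vscr\oplus\bigoplus_{j<i}\iota_*F_{b_j}$. Then $E$ is presilting in $\Dscr(X)/\thick(G)$.
\end{proposition}
\begin{proof}
By Lemma \ref{bar} we must show that the spaces $Q_s$, $s\ge1$, defined in Appendix \ref{app} vanish. Call $b\in\sB$ \emph{earlier} if $b\in b_j+M$ for some $j<i$. By \eqref{proj} and \eqref{ext}, $Q_s$ is spanned by \emph{chains} $\phi_s\otimes\dots\otimes\phi_1$ of equivariant maps
\[
\phi_j:F_{a_{j-1}}\to F_{a_j}(1),
\]
where $a_0=b_i$, $a_s\in b_i+M$, and $a_1,\dots,a_{s-1}$ are earlier. We show that each chain is zero in $Q_s$.

\begin{step}\label{step1}
A chain containing a negligible map $\phi_j$ is zero. For $j=s$ this holds by the definition of $Q_s$. For $j<s$, factor the class of $\phi_j$ through $\Vscr[1]$ and move the morphism $\Vscr\to\iota_*F_{a_j}$ across the tensor sign. Its composition with $\phi_{j+1}$ vanishes by \eqref{proj}. So we may assume that no $\phi_j$ is negligible.
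\end{step}

\begin{step}\label{step2}
There is $j\ge1$ with $j+h<s$ such that every $b\in\sB$ with $|b-a_j|\le H'$ is earlier.

To see this put $\rho'=\rho-\lfloor\rho(b_i)\rfloor$ and $x=\rho'(b_i)\in[0,1)$. If $b$ is earlier then the fractional part of $\rho'(b)$ is at most $x$. Conversely, if it is less than $x$ then $b$ is earlier. By Lemma \ref{phase}(2) the sequence $\rho'(a_j)$ increases by positive amounts which are at most $1/8$. Its total increase is an integer, so $\rho'(a_s)\ge x+1$. In particular $s>1$ and $a_1$ is earlier. Since $x<\rho'(a_1)\le x+1/8$, this forces $x\ge7/8$.

Choose $j$ with $\rho'(a_j)\in[5/4,11/8]$. If $|b-a_j|\le H'$ then $\rho'(b)\in[9/8,3/2]$, so $b$ is earlier. As $a_s$ is not earlier, we get $(s-j)H\ge|a_s-a_j|>H'\ge hH$.
\end{step}

\begin{step}
Put $a=a_j$ and $a'=a_{j+h}$. We rewrite $\psi=\phi_{j+h}\otimes\dots\otimes\phi_{j+1}$. Since every $F(q)$ is tilting, the vanishing in Proposition \ref{tiltD} implies that composition induces isomorphisms
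\begin{equation}\label{tensor}
\Hom_D(F,F(1))^{\otimes q}\cong\Hom_D(F,F(q))\qquad(q\ge1),
\end{equation}
with tensor products over $\End_D(F)$. We have $|a'-a|\ge a(v)-a'(v)=h>H$. By Lemma \ref{factor}, the composition of the maps in $\psi$ is a sum of maps through bundles $F_f(q)$ with $f\in\sL$ and $1\le q\le h$. So by \eqref{tensor}, $\psi$ is equal over $\End_D(F)$ to a sum of tensors of $h$ equivariant maps leading from $a$ to $a'$, each containing a map with target $F_f(1)$. Such a map is negligible.

It remains to see that this equality also holds over $\End_X(G)$. Taking $T$-invariants, it is a consequence of relations which move an equivariant map $F_b\to F_{b'}$ across a tensor sign. Every index $b$ occurring in a non-zero term or relation lies on a sequence of at most $h+1$ non-zero equivariant maps leading from $a$ to $a'$. By \eqref{factors}, a non-zero equivariant map from $F_b$ to $F_{b'}$ or to $F_{b'}(1)$ forces $b'\ge b-2C$ on $U$. So each of these indices satisfies
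\[
a-2(h+1)C\le b\le a'+2(h+1)C.
\]
As $|a'-a|\le hH$, we get $|b-a|\le H'$, and $b$ is earlier by Step \ref{step2}. Hence the terms and the relations involve only summands of $G$, and we may substitute the sum for $\psi$ in $Q_s$. The result is zero by Step \ref{step1}.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a suitable $c_0$ the hypothesis implies Convention \ref{conv}. We show by induction that $\Dscr(X_t)$ has a silting object with $\Vscr$ as a summand. The stack $X_4$ is the quotient of $\mathbb A^4$ by a finite abelian group, so for $t=4$ we may add all line bundles to $\Vscr$.

Let $t\ge5$ and put $\mathcal A_i=\thick(\Vscr,\iota_*F_{b_1},\dots,\iota_*F_{b_i})$. By Lemma \ref{V}, $\Vscr$ is silting in $\mathcal A_0$. By Proposition \ref{order}, $\iota_*F_{b_i}$ is silting in $\mathcal A_i/\mathcal A_{i-1}$. Applying Proposition \ref{IY} repeatedly, we obtain a silting object of $\mathcal A=\thick(\Vscr,\iota_*F)$ which has $\Vscr$ as a summand.

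By Proposition \ref{tiltD}, $\iota_*F$ generates the subcategory of complexes supported on $D$. Hence
\[
\Dscr(X_t)/\mathcal A\cong\Dscr(X_{t-1})/\thick(\Vscr).
\]
The right side has a silting object by induction and Proposition \ref{IY}. One more application of Proposition \ref{IY} completes the induction. The theorem now follows from Proposition \ref{nccr}.
\end{proof}

\begin{remark}
The dimension matters in the construction of $F$, where we used that some vertex has a link which is a cone over a path with at most four vertices. We do not have a substitute for this in higher dimensions.
\end{remark}

\section{Almost all polytopes}
\begin{proof}[Proof of Corollary \ref{density}]
Let $\epsilon>0$. Call an $n$-tuple of lattice points in $[-B,B]^3$ \emph{good} if any four of its points span a tetrahedron of volume at least $\epsilon B^3$. Suppose a good tuple is the vertex set of $P$. Then $\kappa(P)\le8/\epsilon$. Since $P$ has diameter at most $\sqrt{12}B$, its Euclidean width in every direction is at least $\epsilon B/12$. Hence $\wid(P)\ge\epsilon B/12$, and Theorem \ref{main} applies once $B$ is large in terms of $\epsilon$.

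After scaling by $1/B$, the tuples equidistribute in $[-1,1]^{3n}$. The tuples containing four coplanar points form a closed set of measure zero. So the upper density of the tuples which are not good tends to $0$ with $\epsilon$. The tuples which are vertex sets of $3$-polytopes contain a non-empty open set, so they have positive lower density. The corollary follows by letting $\epsilon\to0$.
\end{proof}

\appendix
\section{Extensions in a Verdier quotient}\label{app}
Let $G,E$ be coherent sheaves on $X$ such that $\Ext^p(G\oplus E,G\oplus E)=0$ for $p\ge2$. Put $A=\End(G)$. For $Y\in\{G,E\}$ let $\overline{\Ext}{}^1(Y,E)$ be the quotient of $\Ext^1(Y,E)$ by the span of the compositions $Y\to G[1]\to E[1]$. Put $Q_1=\overline{\Ext}{}^1(E,E)$ and, for $s\ge2$,
\[
Q_s=\overline{\Ext}{}^1(G,E)\otimes_A\Ext^1(G,G)^{\otimes_A(s-2)}\otimes_A\Ext^1(E,G).
\]

\begin{lemma}\label{bar}
If $Q_s=0$ for all $s\ge1$ then $E$ is presilting in $\Dscr(X)/\thick(G)$.
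\end{lemma}
\begin{proof}
Choose a dg enhancement of $\Dscr(X)$. By \cite[\S3.1, Theorem 3.4]{Dr} the quotient is obtained by freely adjoining an endomorphism $\varepsilon$ of $G$, of degree $-1$, with $d\varepsilon=\mathrm{id}_G$. The new endomorphism complex of $E$ is spanned by words $g_s\varepsilon g_{s-1}\cdots\varepsilon g_1$. The filtration by $s$ is exhaustive and bounded below, so its spectral sequence converges.

The first page consists of such words with the $g_j$ in the $\Ext$-groups, tensored over $k$. There is nothing in total degree $\ge2$. In degree $1$ every $g_j$ lies in $\Ext^1$, and in degree $0$ exactly one lies in $\Hom$. The first differential composes neighbouring factors, and the composition of two classes in $\Ext^1$ is zero. A word whose $\Hom$-factor $a$ is an inner one therefore gives the relation $\cdots ga\varepsilon g'\cdots=\cdots g\varepsilon ag'\cdots$. A word whose $\Hom$-factor is $g_s$ gives one of the relations defining $\overline{\Ext}{}^1$. So the degree $1$ part of the second page is a quotient of $\bigoplus_sQ_s=0$.
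\end{proof}

\end{document}
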